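\documentclass[12pt]{amsart}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Fbar}{\overline{\mathbb F}_q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

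\title{The Variety of Splitting Subspaces of a Linear Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a linear operator on an $md$-dimensional vector space $V$ over $\Fq$. The $m$-dimensional subspaces $W$ with $V=W\oplus TW\oplus\cdots\oplus T^{d-1}W$ are the rational points of an affine variety $X(T)$. Aggarwal and Ram showed that their number is a polynomial in $q$ determined by the similarity class type of $T$. We prove that, over any field containing the eigenvalues, the type determines $X(T)$ itself up to a product with an affine space. For every $T$ we then compute each $\ell$-adic cohomology group of $X(T)$, with its Frobenius action, in terms of the homology of the Lie algebra $\mf{sl}_d[t]$ with coefficients in a module attached to the type. A similar formula holds for the subspaces of any prescribed profile. When $T$ is cyclic, the Betti numbers of $X(T)$ are explicit sums of Kostka numbers.
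\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Fq$ be a field with $q$ elements. Unless another ground field is named, $V$ is a vector space of finite dimension $N$ over $\Fq$ and $T$ is a linear operator on $V$. The letters $m$ and $d$ stand for positive integers.

\begin{Def}
For a subspace $W$ of $V$, put $W_0=0$ and $W_j=W+TW+\cdots+T^{j-1}W$. The \emph{profile} of $W$ is the partition $\mu$ with $\mu_j=\dim W_j/W_{j-1}$. If $N=md$, then $W$ is \emph{$T$-splitting} if its profile is $(m^d)$, that is, if $\dim W=m$ and
$$V=W\oplus TW\oplus\cdots\oplus T^{d-1}W.$$
\end{Def}

Write $\sigma(m,d;T)$ for the number of splitting subspaces. Niederreiter \cite{Nie} asked for this number when $T$ is multiplication by a primitive element of $\F_{q^{md}}$. Chen and Tseng \cite{CT} answered his question, and the answer also follows from earlier work of Bender, Coley, Robbins and Rumsey \cite{BCRR} on profiles. The \emph{similarity class type} of $T$ is the multiset of pairs $(\deg p,\lambda^p)$, where $p$ runs over the irreducible factors of the characteristic polynomial and the partition $\lambda^p$ lists the exponents of $p$ in the elementary divisors. Aggarwal and Ram \cite{AR} proved that $\sigma(m,d;T)$ is determined by $q$ and the type, that it is a polynomial in $q$, and that it equals $q^{m^2(d-1)}$ for cyclic nilpotent $T$.

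The counting problem has since been solved. Prasad and Ram \cite{PR} treated $d=2$, and Ram \cite{Ram} showed that the number of subspaces of any profile $\mu$ is
\begin{equation}\label{eq:ram}
(-1)^{|\mu|-\mu_1}q^{\sum_{j\geq2}\binom{\mu_j}{2}}\langle F_T,\widetilde W_\mu h_{N-|\mu|}\rangle .
\end{equation}
Here $F_T$ is the generating function for flags of invariant subspaces and $\widetilde W_\mu$ is a dual $q$-Whittaker function. Further enumerative consequences appear in \cite{Ram2}, and a relative motivic identity for profile loci appears in \cite{Mot}.

The subspaces of profile $\mu$ are the rational points of a variety $X_\mu(T)$. For $\mu=(m^d)$ and $N=md$ we write $X(T)$. This is the open subset of the Grassmannian on which the determinant of the vectors $T^jv_i$ $(0\le j<d)$ is nonzero, $v_1,\ldots,v_m$ being a basis of $W$. It is affine, and is either empty or smooth of dimension $m^2(d-1)$. The number of its points is an alternating sum over its cohomology groups, and cancellation does occur in that sum (Remark~\ref{rem:cancel}).

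In this paper we show that the theorems of Aggarwal and Ram hold for the varieties and for their individual cohomology groups. If $T$ and $T'$ are triangularizable operators of the same type over any field, then (Theorem~\ref{th:stable})
$$X(T)\times\Aff^s\cong X(T')\times\Aff^s\quad\mbox{for some }s .$$
The factor $\Aff^s$ cannot be omitted in general (Proposition~\ref{pr:moduli}). For every $T$ over $\Fq$ and every $\mu$, Theorem~\ref{th:ext} expresses the cohomology of $X_\mu(T)$ and its Frobenius action through $\Ext$ groups between two explicit graded modules. One depends only on $\mu$ and the other only on the type of $T$, and \eqref{eq:ram} is the alternating sum of the resulting traces. For splitting subspaces the formula becomes (Theorem~\ref{th:current})
$$H^k_c(X(T))\cong\bigoplus_{m^2(d-1)+2j-i=k}H_i(\mf{sl}_d[t],\mf{sl}_d;\mc F_T)_j ,$$
where $\mc F_T$ is a finite-dimensional graded module. In Section~\ref{sec:cyclic} we evaluate this in closed form for all cyclic operators. For other operators the answer is the homology of a finite complex, and we do not obtain a closed form. We also do not know whether the isomorphism of Theorem~\ref{th:stable} exists over $\Fq$ itself when the eigenvalues lie in a proper extension.

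\section{Similarity Class Type and Stable Isomorphism}
\label{sec:stable}

In this section the ground field $\F$ is arbitrary and $N=md$. Two varieties $Y$ and $Y'$ are \emph{stably isomorphic} if $Y\times\Aff^s\cong Y'\times\Aff^s$ for some $s$. Adding to $T$ a linear map with image in $W$ changes none of the spaces $W_j$. This operation is called state feedback in control theory, and we use it to move the eigenvalues of $T$. The description of feedback by power series in $z^{-1}$ goes back to Hautus and Heymann \cite{HH}. The passage from affine bundles to stable isomorphisms is Danielewski's device \cite{Dan}.

Let $\lambda_1\geq\cdots\geq\lambda_l$ be positive integers. Let $J$ be multiplication by $z$ on $V_1=\bigoplus_{i=1}^l\F[z]/(z^{\lambda_i})$, and identify $V_1/JV_1$ with $\F^l$. Let $\mc U$ be the affine space of linear maps $b:\F^l\to V_1$ whose composite with $V_1\to\F^l$ is upper unitriangular.

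\begin{Lem}\label{lem:feedback}
For each $s\in\F$ there are morphisms $g:\mc U\to\GL(V_1)$ and $f:\mc U\to\Hom(V_1,\F^l)$ such that
$$g(b)\,\bigl(J+bf(b)\bigr)\,g(b)^{-1}=J+s,$$
and such that $b\mapsto g(b)b$ is an automorphism of the variety $\mc U$.
\end{Lem}

\begin{proof}
We work with points in an arbitrary commutative $\F$-algebra $B$. All constructions are functorial in $B$ and so define morphisms.

Regard $b$ as a matrix with entries $b_{ij}\in B[z]/(z^{\lambda_i})$, and let $\mc U_0\subseteq\mc U$ consist of the upper unitriangular matrices. Since the $\lambda_i$ decrease, the lower triangular matrices congruent to $I$ modulo $z$ form a group $\Gamma$ of automorphisms of $V_1$ commuting with $J$. The map $\Gamma\times\mc U_0\to\mc U$, $(\gamma,n)\mapsto\gamma n$, is an isomorphism. Indeed, the equations $b_{ij}=\sum_{h\leq\min(i,j)}\gamma_{ih}n_{hj}$ can be solved uniquely row by row, from left to right, because $\gamma_{ii}\equiv1\pmod z$ is a unit. It therefore suffices to prove the lemma with $\mc U_0$ in place of $\mc U$. We may then put $g(\gamma n)=\gamma g(n)\gamma^{-1}$ and $f(\gamma n)=f(n)\gamma^{-1}$.

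Let $O=z^{-1}B[[z^{-1}]]^l$, and let $\theta:O\to O$ multiply by $z$ and delete the constant term. For $a\in\F$ put
$$\Delta_a=\diag\bigl((z-a)^{\lambda_1},\ldots,(z-a)^{\lambda_l}\bigr),\qquad P_a=O\cap\Delta_a^{-1}B[z]^l .$$
Identify $V_1\otimes B$ with $P_a$ by sending $z^j$ in the $i$th summand, $0\le j<\lambda_i$, to $(z-a)^{j-\lambda_i}$ in the $i$th coordinate. Then $\theta$ corresponds to $J+a$. The set $\mc U_0(B)$ corresponds to the set $\mc N_a$ of matrices $\Phi$ with columns in $O$ for which $\Delta_a\Phi$ is an upper unitriangular polynomial matrix. Multiplying the decomposition $B((z^{-1}))^l=B[z]^l\oplus O$ by such a $\Phi$ and intersecting with $O$ gives
\begin{equation}\label{eq:decomp}
O=P_a\oplus\Phi O\qquad(\Phi\in\mc N_a).
\end{equation}

Let $\Phi\in\mc N_0$. We claim that there is a unique upper triangular matrix $\Theta\equiv I\pmod{z^{-1}}$ over $B[[z^{-1}]]$ with $\Phi'=\Phi\Theta\in\mc N_s$. The matrix $\Psi=\Delta_s\Phi$ is upper triangular with diagonal entries in $1+z^{-1}B[[z^{-1}]]$, so we must take $\Theta_{jj}=\Psi_{jj}^{-1}$. For $i=j-1,\ldots,1$ in turn, exactly one $\Theta_{ij}\in z^{-1}B[[z^{-1}]]$ makes $\Psi_{ii}\Theta_{ij}+\sum_{h>i}\Psi_{ih}\Theta_{hj}$ a polynomial. This proves the claim. Exchanging $0$ and $s$ shows that $\Phi\mapsto\Phi'$ is a bijection from $\mc N_0$ to $\mc N_s$.

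We have $\Phi O=\Phi'O$. By \eqref{eq:decomp}, projection along this space is an isomorphism $g:P_0\to P_s$. The columns of $\Phi'-\Phi=\Phi(\Theta-I)$ lie in $\Phi O$, so $g\Phi=\Phi'$. For $v\in P_0$ write $gv=v+\Phi y$ with $y\in O$, and let $f(v)$ be the coefficient of $z^{-1}$ in $y$. Then
$$\theta gv=\theta v+\Phi zy\equiv\theta v+\Phi f(v)\pmod{\Phi O}.$$
Hence $\theta g=g(\theta+\Phi f)$, which is the required identity.
\end{proof}

\begin{Def}
Let $V=V_1\oplus\cdots\oplus V_n$ and let $T_i$ be an operator on $V_i$. Denote by $\mc X(T_1,\ldots,T_n)$ the affine variety of pairs $(T,W)$ in which $T$ is block lower triangular with diagonal blocks $T_1,\ldots,T_n$ and $W$ is $T$-splitting.
\end{Def}

\begin{Lem}\label{lem:moves}
The varieties $\mc X(T_1,\ldots,T_n)$ have the following properties.
\begin{enumerate}[(a)]
\item If the characteristic polynomials of the $T_i$ are pairwise coprime, then $\mc X(T_1,\ldots,T_n)$ is the product of $X(T_1\oplus\cdots\oplus T_n)$ and an affine space.
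\item $\mc X(T_1,\ldots,T_n)\cong\mc X(T_n,\ldots,T_1)$.
\item The varieties $\mc X_a=\mc X(J+a,T_2,\ldots,T_n)$, for $a\in\F$, are all stably isomorphic.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The maps $Y\mapsto T_iY-YT_j$ are invertible for $i\ne j$. Hence each $T$ is the conjugate of $\bigoplus T_i$ by a unique block lower unitriangular matrix, which depends polynomially on $T$.

(b) Let $W$ be $T$-splitting and let $W^\vee\subseteq V^*$ be the annihilator of $W_{d-1}$. If $v\in W_i\setminus W_{i-1}$, then $d-i$ is the least $j$ with $T^jv\notin W_{d-1}$. So $W^\vee+\cdots+(T^*)^{j-1}W^\vee$ is the annihilator of $W_{d-j}$. Thus $W^\vee$ is $T^*$-splitting and $W^{\vee\vee}=W$. The assertion follows because $T_i^*$ is similar to $T_i$.

(c) Let $\pr:V\to V_1$ be the projection. Let $\mc Q_a$ be the variety of triples $(T,W,u)$ with $(T,W)\in\mc X_a$, $u\in\Hom(\F^l,W)$ and $b=\pr\circ u\in\mc U$. Apply Lemma~\ref{lem:feedback} with $s=a'-a$, and let $h$ act as $g(b)$ on $V_1$ and as the identity on the other summands. The formula
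$$(T,W,u)\longmapsto\bigl(h(T+uf(b)\pr)h^{-1},\,hW,\,hu\bigr)$$
defines a morphism $\mc Q_a\to\mc Q_{a'}$, since $uf(b)\pr$ has image in $W$. It is an isomorphism, because $b$, and with it $h$ and $f(b)$, can be recovered from $\pr\circ hu=g(b)b$. Let $\mc W$ be the tautological bundle, and let $\mc Q_a^+$ be the total space of $(V/\mc W)^{\oplus l}$ over $\mc Q_a$. The maps $h:V/W\to V/hW$ give $\mc Q_a^+\cong\mc Q_{a'}^+$.

The space $V_1/JV_1$ is a quotient of $V$ on which $T$ acts as a scalar, so every splitting subspace maps onto it. Consequently $\mc Q_a$ is the inverse image of a section under a surjection from $\mc W^{\oplus l}$ to the trivial bundle of rank $\binom{l+1}{2}$ on $\mc X_a$. Exact sequences of vector bundles on an affine variety split. Therefore $\mc Q_a^+\times\Aff^{\binom{l+1}{2}}$ is the total space of $\mc W^{\oplus l}\oplus(V/\mc W)^{\oplus l}$, which is $\mc X_a\times\Aff^{Nl}$. The same holds for $a'$.
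\end{proof}

\begin{Thm}\label{th:stable}
Let $T$ and $T'$ be triangularizable operators of the same similarity class type on an $md$-dimensional space over a field $\F$. Then $X(T)$ and $X(T')$ are stably isomorphic over $\F$.
\end{Thm}

\begin{proof}
Up to similarity, $T=\bigoplus(J_i+a_i)$ and $T'=\bigoplus(J_i+a_i')$, where the $J_i$ are nilpotent and each of the sequences $(a_i)$, $(a_i')$ has distinct terms. We can pass from one sequence to the other by steps that change at most two terms and keep the terms distinct: set $a_i$ equal to $a_i'$ for $i=1,2,\ldots$, making a transposition if that value is in use. For one such step, order the summands so that only the first and the last are affected. Apply parts (a), (c), (b), (c), (a) of Lemma~\ref{lem:moves} in that order. This gives $X(T)\times\Aff^s\cong X(T')\times\Aff^{s'}$. Unless both sides are empty, comparing dimensions gives $s=s'$.
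\end{proof}

\begin{Cor}
If $T$ and $T'$ have the same type over $\Fq$, then $X(T)$ and $X(T')$ are stably isomorphic over the common splitting field of their characteristic polynomials. Over $\mathbb C$, the homotopy type of $X(T)$ depends only on the type of $T$.
\end{Cor}

We now show that the affine factor is needed. The invariant used is the class of the volume form, as in the work of Dubouloz and Finston \cite{DF}.

\begin{Prop}\label{pr:moduli}
Let $\F=\mathbb C$ and $m=d=2$. As $T=\diag(a_1,a_2,a_3,a_4)$ varies with the $a_i$ distinct, the varieties $X(T)$ fall into uncountably many isomorphism classes.
\end{Prop}

\begin{proof}
Write $(x_1,y_1,x_2,y_2,x_3,y_3)=(p_{12},p_{34},p_{13},-p_{24},p_{14},p_{23})$ for the Pl\"ucker coordinates, and put $u_h=x_hy_h$. The Grassmannian is $\sum u_h=0$, and $X(T)$ is given by $\sum c_hu_h\ne0$, where
$$c_1=a_1a_2+a_3a_4,\qquad c_2=a_1a_3+a_2a_4,\qquad c_3=a_1a_4+a_2a_3$$
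are distinct. Put $(\alpha_1,\alpha_2,\alpha_3)=(c_2-c_3,c_3-c_1,c_1-c_2)$. The cone over the complement of $X(T)$ is $\{x_hy_h=\alpha_hz:h=1,2,3\}\subset\Aff^7$. Its components have dimension at least $4$, the locus $z=0$ has dimension $3$, and the locus $z\neq0$ is a torus. So the complement is irreducible, and the units on $X(T)$ are constant.

The normalization $\sum c_hu_h=1$ presents $X(T)$ as the quotient of the smooth variety
$$\{x_hy_h=\alpha_h(z-z_h):h=1,2,3\}$$
by the free involution $(x,y,z)\mapsto(-x,-y,z)$. Here $z_1,z_2,z_3$ are distinct constants with
$$\frac{z_3-z_1}{z_2-z_1}=-\frac{\alpha_2}{\alpha_3}=\frac{(a_1-a_3)(a_2-a_4)}{(a_1-a_4)(a_2-a_3)} .$$
The residue form $\omega=dz\wedge\bigwedge_hdx_h/x_h$ is regular and nowhere zero, and it descends to $X(T)$. There it is the only such form up to a scalar. Hence the countable set of ratios of its nonzero periods is an isomorphism invariant of $X(T)$.

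Over an arc from $z_1$ to $z_j$ avoiding the third point, the conditions $|x_h|=|y_h|$ define a $4$-cycle with period $\pm(2\pi i)^3(z_j-z_1)$. So the invariant contains the cross-ratio above. Each isomorphism class therefore accounts for only countably many cross-ratios.
\end{proof}

\section{Flags of Invariant Subspaces}
\label{sec:flags}

We return to $\Fq$ and fix a prime $\ell\nmid q$. Cohomology is taken over $\Fbar$ with coefficients in $\Ql$, and Frobenius means geometric Frobenius. Put
$$S_r=\Ql[x_1,\ldots,x_r],\qquad A_r=S_r\rtimes\Sy_r,\qquad\deg x_i=1 .$$
When a cohomology space vanishes in odd degrees, we grade it by placing $H^{2j}$ in degree $j$.

Let $\mc B_\lambda$ be the variety of complete flags $F_\bullet$ stable under a nilpotent operator of Jordan type $\lambda\vdash r$. By Spaltenstein \cite{Spa} and Hotta and Springer \cite{HS}, in any characteristic it is paved by affine spaces, and the map $S_r\to H^*(\mc B_\lambda)$ given by $x_i\mapsto c_1(F_i/F_{i-1})$ is onto. The kernel is the $\Sy_r$-stable ideal $I_\lambda$ of De Concini and Procesi \cite{DP}.

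\begin{Def}
For each eigenvalue $a\in\Fbar$ of $T$, let $\lambda^a$ be its Jordan type. For a word $c=(c_1,\ldots,c_N)$ listing the eigenvalues with multiplicity, let $I_c\subseteq S_N$ be generated by the ideals $I_{\lambda^a}$, each written in the variables $x_i$ with $c_i=a$. Define
$$R_T=\bigoplus_cS_N/I_c .$$
This is a graded $A_N$-module, with $\Sy_N$ permuting both the variables and the positions in a word. Let $\varphi$ be the automorphism of finite order that maps the summand of $c$ identically onto that of $(c_1^{1/q},\ldots,c_N^{1/q})$.
\end{Def}

For instance, if the characteristic polynomial is irreducible, then $R_T$ is the regular representation of $\Sy_N$ and $\varphi$ is right multiplication by an $N$-cycle. The type of $T$ records the Galois orbits of the eigenvalues together with their Jordan types. It therefore determines the pair $(R_T,\varphi)$.

Let $G=\GL_r$ and $\mf g=\mf{gl}_r$. Let $\tilde{\mf g}$ be the variety of pairs consisting of a matrix and a complete flag stable under it. The \emph{Grothendieck--Springer sheaf} $\mc S$ is the derived direct image of $\Ql$ under $\tilde{\mf g}\to\mf g$, regarded as a complex on the stack $[\mf g/G]$. For complexes on this stack, write $\Hom^*(\mc K,\mc L)=\bigoplus_k\Hom(\mc K,\mc L[k])$, computed over $\Fbar$. The next lemma is standard (see Lusztig \cite{Lus}). We include the argument to make clear that it holds in every characteristic.

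\begin{Lem}\label{lem:springer}
The complex $\mc S[r^2]$ is a semisimple perverse sheaf, and $\Hom^*(\mc S,\mc S)=A_r$ with Frobenius acting by $q^j$ in degree $j$. Moreover $\mc S^{\Sy_r}=\Ql$. The stalk of $\mc H^0(\mc S)$ at a matrix is the permutation module on the orderings of its eigenvalues.
\end{Lem}

\begin{proof}
The variety $\tilde{\mf g}\times_{\mf g}\tilde{\mf g}$ has $r!$ strata. Each is a vector bundle over a $G$-orbit of pairs of flags, has dimension $r^2$, and dominates $\mf g$. So $\tilde{\mf g}\to\mf g$ is small, and $\mc S[r^2]$ is the intermediate extension of the local system of the $\Sy_r$-cover over the regular semisimple locus $\mf g^{\rm rs}$. This gives semisimplicity, $\Hom(\mc S,\mc S)=\Ql\Sy_r$ and $\mc S^{\Sy_r}=\Ql$.

The algebra $\Hom^*(\mc S,\mc S)$ is the equivariant Borel--Moore homology of the fibre product. Each stratum contributes a free module of rank one, generated in degree $0$, over the ring $S_r$ of Chern classes. Hence the algebra is $S_r\otimes\Ql\Sy_r$. Restriction to $\mf g^{\rm rs}$ is injective on it, and there $\Sy_r$ permutes the eigenlines, so that $wx_i=x_{w(i)}w$.

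Finally, the varieties $\mc B_\lambda$ are connected, so $\mc H^0(\mc S)$ is the direct image of $\Ql$ from the finite cover of $\mf g$ that orders the eigenvalues. It has no sections supported outside $\mf g^{\rm rs}$. The two actions of $\Sy_r$ on it agree over $\mf g^{\rm rs}$, and so they agree everywhere.
\end{proof}

For $r\leq N$, let $Y$ be the projective scheme of $r$-dimensional $T$-invariant subspaces. Restricting $T$ to the tautological bundle defines a map $\kappa:Y\to[\mf g/G]$. Let $\Sy_{N-r}$ permute the last $N-r$ letters.

\begin{Lem}\label{lem:RT}
We have $H^*(Y,\kappa^*\mc S)\cong R_T^{\Sy_{N-r}}$ as graded $A_r$-modules. Frobenius acts by $q^j\varphi$ in degree $j$.
\end{Lem}

\begin{proof}
The left side is the cohomology of the variety $\mc B_{T,r}$ of invariant flags $F_1\subset\cdots\subset F_r$ with $\dim F_i=i$. A complete invariant flag determines a word $c$ and a flag in each generalized eigenspace. So $\mc B_{T,N}$ is a disjoint union of copies of $\prod_a\mc B_{\lambda^a}$ indexed by the words. Hence $H^*(\mc B_{T,N})=R_T$ as $S_N$-modules, with the stated Frobenius action.

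The variety $\mc B_{T,N}$ is a base change of the Grothendieck--Springer map in two ways. One, of rank $r$, lies over the variety of invariant flags $F_r\subset\cdots\subset F_N$. The other, of rank $N-r$, lies over $\mc B_{T,r}$. We obtain actions of $A_r$ and $A_{N-r}$ on $R_T$. By Lemma~\ref{lem:springer}, the symmetric groups act in degree $0$ as in the definition of $R_T$. They do so in all degrees, because degree $0$ generates $R_T$ over $S_N$. The pullback $H^*(\mc B_{T,r})\to H^*(\mc B_{T,N})$ is $A_r$-linear. By Lemma~\ref{lem:springer} in rank $N-r$, it is an isomorphism onto the $\Sy_{N-r}$-invariants.
\end{proof}

\section{Cohomology and Subspace Profiles}
\label{sec:profiles}

Fix a partition $\mu$ of $r$ with $d$ parts, where $1\le r\leq N$. Put $m=\mu_1$ and $\delta=\sum_j\mu_j\mu_{j+1}$, and let $\nu=(\nu_1,\ldots,\nu_m)$ be the conjugate partition. We regard $X_\mu(T)$ as the scheme of flags $W_1\subset\cdots\subset W_d$ with successive quotients of dimensions $\mu_j$, such that $TW_d\subseteq W_d$ and $W_j+TW_j=W_{j+1}$ for $1\le j<d$. Such a flag is determined by $W_1$.

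\begin{Def}
Let $\Omega$ be the set of maps $f:\{1,\ldots,r\}\to\{1,\ldots,m\}$ with $|f^{-1}(j)|=\nu_j$. Let $D_\mu\subseteq\Ql[y_1,\ldots,y_m]$ be the ring of invariants of the permutations that fix $\nu$. Define $M_\mu$ to be the $D_\mu$-subalgebra of $\prod_{f\in\Omega}\Ql[y_1,\ldots,y_m]$ generated by the elements $x_i=(y_{f(i)})_{f\in\Omega}$. With $\Sy_r$ acting through $\Omega$, it is a finitely generated graded $A_r$-module.
\end{Def}

For instance, if $\mu=(m^d)$, then $\sum_ix_i^k=d\sum_jy_j^k$, so the $x_i$ alone generate. In this case $M_\mu$ is the coordinate ring of the subspace arrangement
\begin{equation}\label{eq:arr}
\mc A=\{x\in\Ql^{\,md}:\mbox{each value occurs among the $x_i$ a multiple of $d$ times}\}.
\end{equation}

Write $\Fq^r=U_1\oplus\cdots\oplus U_d$ with $\dim U_j=\mu_j$. Let $P\subseteq G$ be the parabolic subgroup with Lie algebra $\mf p=\bigoplus_{i\leq j}\Hom(U_j,U_i)$. Let $Z_1\subseteq\bigoplus_{j<d}\Hom(U_j,U_{j+1})$ consist of the tuples of surjections, and put $Z=Z_1+\mf p$. Consider
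$$\pi:G\times^PZ\to\mf g,\qquad\mc K=\pi_!\Ql[2\delta](\delta).$$
The fibre of $\pi$ over $x$ is $X_\mu(x)$, and the base change of $\pi$ along $\kappa$ is $X_\mu(T)\to Y$. Therefore
\begin{equation}\label{eq:base}
H^k(Y,\kappa^*\mc K)=H_c^{k+2\delta}(X_\mu(T))(\delta).
\end{equation}
We shall resolve $\mc K$ by summands of $\mc S$. The translation of such complexes into $A_r$-modules follows Kato \cite{Kato} and Rider \cite{Rid}. The localization step in the next lemma is that of Goresky and MacPherson \cite{GM}.

\begin{Lem}\label{lem:M}
We have $\Hom^*(\mc K,\mc S)\cong M_\mu$ as graded $A_r$-modules. Frobenius acts by $q^j$ in degree $j$.
\end{Lem}

\begin{proof}
We first show that $\pi$ is smooth. At $(1,x)$, the image of its differential contains $[\mf g,x]+\mf p$. A matrix orthogonal to this space for the trace form commutes with $x$ and kills $U_1$. It is zero, since $U_1$ generates the whole space under $x$. So $\pi$ is smooth of relative dimension $\dim Z_1=\delta$, and adjunction gives
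$$\Hom^*(\mc K,\mc S)=H_P^*(Z,\mc S).$$

The Levi factor $\prod\GL(U_j)$ of $P$ is transitive on $Z_1$. A point $e\in Z_1$ is nilpotent of Jordan type $\nu$. Its stabilizer is isomorphic to the parabolic subgroup of $\GL(U_1)$ that preserves the spaces $U_1\cap\ker e^j$, and has Levi factor $L=\prod_j\GL_{\mu_j-\mu_{j+1}}$. Hence $H_P^*(Z,\mc S)=H^*_L(e+\mf p,\mc S)$.

Let $\mathbb G_m$ act on $\Hom(U_j,U_i)$ with weight $j-i+1$. This action combines conjugation and scaling, so it lifts to $\tilde{\mf g}$. It contracts $e+\mf p$ to $e$. For a complex equivariant under a contracting action, the cohomology equals the stalk at the fixed point \cite{Spr}. The restriction map is then also an isomorphism in $L$-equivariant cohomology, and
$$\Hom^*(\mc K,\mc S)=H_L^*(\mc B_\nu).$$

As $\mc B_\nu$ has no odd cohomology, this ring is free over $H_L^*(\mathrm{pt})=D_\mu$, and
\begin{equation}\label{eq:fibre}
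H_L^*(\mc B_\nu)\otimes_{D_\mu}\Ql=H^*(\mc B_\nu).
\end{equation}
Thus it is generated by $D_\mu$ and the $x_i$, which gives the Frobenius action. A maximal torus of $L$ scales the $m$ Jordan blocks of $e$ by characters $y_1,\ldots,y_m$. Its fixed flags are indexed by $\Omega$, where $f(i)$ is the block that contributes $F_i/F_{i-1}$. By the localization theorem, restriction to these flags is injective, and its image is $M_\mu$. The group $\Sy_r$ fixes $1$, commutes with $D_\mu$ and permutes the $x_i$, so it acts as in the definition of $M_\mu$.
\end{proof}

Equation \eqref{eq:fibre} also shows that the ideals $I_\lambda$ are defined over $\mathbb Q$ and do not depend on $q$.

\begin{Lem}\label{lem:generate}
Over $\Fbar$, the complex $\mc K$ lies in the triangulated category $\mc T$ generated by the direct summands of $\mc S$.
\end{Lem}

\begin{proof}
Fix a nontrivial additive character $\psi$ of $\Fq$. The Fourier--Deligne transform on $\mf g$ is an equivalence that preserves perverse sheaves \cite{Lau} and $G$-equivariance. Up to shift and twist, the stalk at $\xi$ of the transform of $\mc K$ is the compactly supported cohomology of $G\times^PZ$ with coefficients in the Artin--Schreier sheaf $\mc L_\psi(\tr(x\xi))$. The fibre over $gP\in G/P$ is the product of $gZ_1g^{-1}$ and the vector space $g\mf pg^{-1}$. If $\xi$ is not nilpotent, then $x\mapsto\tr(x\xi)$ is nonzero on this vector space, and the cohomology of the fibre vanishes. So the transform of $\mc K$ is supported on nilpotent matrices. The same argument applies to $\mc S$.

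Centralizers in $\GL_r$ are connected. Hence the number of simple equivariant perverse sheaves whose transform has nilpotent support is the number of partitions of $r$. By Lemma~\ref{lem:springer}, $\mc S[r^2]$ has that many nonisomorphic simple summands. Every simple constituent of the perverse cohomology of $\mc K$ is therefore one of them.
\end{proof}

A subscript $j$ on $\Hom$ or $\Ext$ refers to homomorphisms that raise degrees by $j$.

\begin{Thm}\label{th:ext}
Let $T$ be any operator on an $N$-dimensional space over $\Fq$, and let $\mu$ be any partition of $r$, where $1\le r\leq N$. Then
$$H_c^k(X_\mu(T))\cong\bigoplus_{i+2j+2\delta=k}\Ext^i_{A_r}\bigl(M_\mu,R_T^{\Sy_{N-r}}\bigr)_j ,$$
and Frobenius acts on the summand indexed by $(i,j)$ as $q^{\delta+j}\varphi$.
\end{Thm}

\begin{proof}
Write $A=A_r$, $R=R_T^{\Sy_{N-r}}$ and $h^k(\mc L)=H^k(Y,\kappa^*\mc L)$. The algebra $A$ has finite global dimension. Choose a resolution $0\to P_n\to\cdots\to P_0\to M_\mu\to0$ by finitely generated graded projective modules. Each $P_i$ is a sum of modules $A\varepsilon$, with $\varepsilon\in\Ql\Sy_r$ an idempotent placed in some degree $a$. Let $\mc P_i$ be the corresponding sum of the complexes $\varepsilon\mc S[2a](a)$. By Lemma~\ref{lem:springer}, $\Hom^*(\mc P_i,\mc S)=P_i$, with Frobenius acting by $q^j$ in degree $j$.

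Starting from $\mc K_0=\mc K$, we construct distinguished triangles
$$\mc K_i\to\mc P_i\to\mc K_{i+1}\to\mc K_i[1]$$
over $\Fq$ such that $\Hom^*(\mc K_i,\mc S)$ is the $i$th syzygy of $M_\mu$, with Frobenius acting by $q^j$ in degree $j$. For $i=0$ this condition is Lemma~\ref{lem:M}. Given $\mc K_i$, the images of the generators of $P_i$ form a Frobenius-invariant morphism $\mc K_i\to\mc P_i$ over $\Fbar$. Every invariant morphism comes from one over $\Fq$ \cite[5.1.2]{BBD}. Let $\mc K_{i+1}$ be its cone. The map $P_i\to\Hom^*(\mc K_i,\mc S)$ is onto, so the long exact sequence identifies $\Hom^*(\mc K_{i+1},\mc S)$ with its kernel.

At the end, $\Hom^*(\mc K_{n+1},\mc S)=0$. By Lemma~\ref{lem:generate}, $\mc K_{n+1}$ lies in $\mc T$. Its identity morphism therefore vanishes, and $\mc K_{n+1}=0$. The triangles now give a Frobenius-equivariant spectral sequence
$$E_1^{i,k}=h^k(\mc P_i)\Longrightarrow h^{i+k}(\mc K).$$
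The natural map $h^*(\mc L)\to\Hom_A(\Hom^*(\mc L,\mc S),h^*(\mc S))$ is an isomorphism for $\mc L=\mc S$, and hence for $\mc L=\mc P_i$. By Lemma~\ref{lem:RT}, the odd rows of $E_1$ vanish and row $2j$ is the complex $\Hom_A(P_\bullet,R)_j$, on which Frobenius acts by $q^j\varphi$. Thus $E_2^{i,2j}=\Ext^i_A(M_\mu,R)_j$.

Since $\varphi$ has finite order, different rows have no Frobenius eigenvalue in common. So all later differentials vanish, and the filtration on the limit splits equivariantly. The theorem follows from \eqref{eq:base}.
\end{proof}

\begin{Cor}\label{cor:type}
The Betti numbers $\dim H^k_c(X_\mu(T))$ depend only on $k$, $\mu$ and the type of $T$. Frobenius acts semisimply on each $H_c^k(X_\mu(T))$. Its trace there is a polynomial in $q$ with integer coefficients that depend only on $k$, $\mu$ and the type. In particular,
$$|X_\mu(T)(\Fq)|=\sum_{i,j}(-1)^iq^{\delta+j}\tr\Bigl(\varphi\,\Big|\,\Ext^i_{A_r}\bigl(M_\mu,R_T^{\Sy_{N-r}}\bigr)_j\Bigr).$$
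\end{Cor}

\begin{proof}
The modules and $\varphi$ are defined over $\mathbb Q$ in terms of $\mu$ and the type. The exponents $\delta+j$ that occur are nonnegative, because Frobenius eigenvalues on $H^*_c$ are algebraic integers. The last assertion is the Grothendieck--Lefschetz trace formula.
\end{proof}

For $\mu=(m^d)$ and $N=md$, the last formula recovers the type invariance and the polynomiality proved in \cite{AR}.

\section{Splitting Subspaces and Current Algebras}
\label{sec:current}

From now on $N=md$ with $d\geq2$, and $\mu=(m^d)$, so that $\delta=m^2(d-1)$. Write $S=S_N$ and $A=A_N$. Then $M_\mu=S/\mf a$, where $\mf a$ is the ideal of the arrangement $\mc A$ in \eqref{eq:arr}. The components of $\mc A$ have codimension $c=m(d-1)$ and are permuted transitively by $\Sy_N$. We make Theorem~\ref{th:ext} explicit by resolving $S/\mf a$.

Let $E=\Ql^{\,d}$, $\mf s=\mf{sl}(E)$ and $\mf u=t\,\mf s[t]$, with $\deg t=1$. For a graded $A$-module $R$, let $\xi t^k\in\mf s[t]$ act on $E^{\otimes N}\otimes R$ as $\sum_i\xi^{(i)}\otimes x_i^k$, where $\xi^{(i)}$ is $\xi$ acting in the $i$th factor. This is the usual Schur--Weyl construction for current algebras; compare Suzuki \cite{Suz}.

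\begin{Def}
Let $\mc F_T$ be the graded $\mf s[t]$-module $(E^{\otimes N}\otimes R_T)^{\Sy_N}$. Its relative homology $H_i(\mf s[t],\mf s;\mc F_T)$ is the homology of the graded Chevalley--Eilenberg complex $(\bigwedge^\bullet\mf u\otimes\mc F_T)^{\mf s}$.
\end{Def}

\begin{Def}
Let $\Lambda$ be the set of partitions $\lambda=(\lambda_1,\ldots,\lambda_d)$ of $N$, with zero parts allowed, such that the numbers $\lambda_i-i$ are distinct modulo $d$. For $\lambda\in\Lambda$ put
$$\iota(\lambda)=\sum_{i<j}\left\lfloor\frac{\lambda_i-\lambda_j+j-i}{d}\right\rfloor,\qquad e(\lambda)=\frac1{2d}\sum_{i=1}^d(\lambda_i-m)(\lambda_i-m-2i).$$
\end{Def}

For instance, $\iota((N))=c$ and $e((N))=(\delta+c)/2$.

We use the theorem of Garland and Lepowsky \cite{GL} in the following form (see also Kostant \cite{Kos}). Let $\rho$ be half the sum of the positive roots of $\mf s$, and normalize so that roots have squared length $2$. The simple $\mf s$-module of highest weight $\gamma$ occurs in $H_*(\mf u)$ precisely when no $(\gamma+\rho,\alpha)$, for $\alpha$ a root, is divisible by $d$. It then occurs once, in homological degree $\sum_{\alpha>0}\lfloor(\gamma+\rho,\alpha)/d\rfloor$ and $t$-degree $(\gamma,\gamma+2\rho)/2d$.

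Consider the complex of graded projective $A$-modules
$$C_\bullet=\bigl(\textstyle\bigwedge^\bullet\mf u\otimes E^{\otimes N}\otimes S\bigr)^{\mf s}.$$
It is the direct sum of a contractible complex and a minimal complex $C'_\bullet$, whose differential vanishes modulo $(x_1,\ldots,x_N)$. The generators of $C'_i$ form the space $H_i(C_\bullet\otimes_S\Ql)=(H_i(\mf u)\otimes E^{\otimes N})^{\mf s}$. The description of $H_*(\mf u)$ is unchanged on passing to dual modules, so Schur--Weyl duality gives
\begin{equation}\label{eq:minimal}
C'_i=\bigoplus_{\lambda\in\Lambda,\ \iota(\lambda)=i}S\otimes\chi^\lambda .
\end{equation}
Here $\chi^\lambda$ is the irreducible $\Sy_N$-module indexed by $\lambda$, placed in degree $e(\lambda)$.

\begin{Lem}\label{lem:length}
If $\lambda\in\Lambda$ and $\lambda\ne(N)$, then $\iota(\lambda)<c$.
\end{Lem}

\begin{proof}
Write $\lambda_i+d-i=da_i+b_i$ with $0\leq b_i<d$. The $b_i$ are a permutation of $0,\ldots,d-1$, so $\sum a_i=m$. Hence
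$$\iota(\lambda)\leq\sum_{i<j}(a_i-a_j)\leq\sum_i(d-i)a_i\leq(d-1)m .$$
Equality throughout forces $a_1=m$ and $b_1=d-1$, that is, $\lambda_1=N$.
\end{proof}

\begin{Lem}\label{lem:support}
Each $H_i(C_\bullet)$ is annihilated by a power of $\mf a$. Moreover, $\mf aH_0(C_\bullet)$ vanishes at every minimal prime of $\mf a$.
\end{Lem}

\begin{proof}
Let $\mf h\subset\mf s$ be the diagonal subalgebra, and let $\epsilon_1,\ldots,\epsilon_d$ be the weights of $E$. Write $\mf u=\mf t\oplus\mf m$, where $\mf t=t\,\mf h[t]$ and $\mf m$ is the sum of the nonzero weight spaces. The complex $C_\bullet$ is a direct summand of the zero weight space of $\bigwedge^\bullet\mf u\otimes E^{\otimes N}\otimes S$. Filter the latter by the number $p$ of factors from $\mf m$. The associated graded complexes compute the homology of the abelian Lie algebra $\mf t$ with coefficients in the zero weight space of $\bigwedge^p\mf m\otimes E^{\otimes N}\otimes S$. Only $p\leq i$ contributes to $H_i$. For the first assertion we may replace $\bigwedge^p\mf m$ by $\mf m^{\otimes p}$, of which it is a summand.

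The coefficient module is then a finite sum of copies of $S[t_1,\ldots,t_p]$. These are indexed by roots $\alpha_1,\ldots,\alpha_p$ and weights $\epsilon_{a_1},\ldots,\epsilon_{a_N}$ with total sum zero. On such a copy, $ht^k\in\mf t$ acts as multiplication by
\begin{equation}\label{eq:currents}
\sum_{j=1}^p\alpha_j(h)t_j^k+\sum_{n=1}^N\epsilon_{a_n}(h)x_n^k .
\end{equation}
Its homology is Koszul homology, so it is annihilated by these polynomials. At a common zero, \eqref{eq:currents} vanishes for all $h\in\mf h$ and all $k\geq0$. By the Vandermonde determinant,
$$\sum_{t_j=z}\alpha_j+\sum_{x_n=z}\epsilon_{a_n}=0\quad\mbox{for every }z .$$
The weight lattice modulo the root lattice is $\mathbb Z/d$, and every $\epsilon_a$ maps to $1$. So $d$ divides the number of $n$ with $x_n=z$, and $x\in\mc A$. The first assertion follows from the Nullstellensatz.

The module $H_0(C_\bullet)$ is the space of $\mf s[t]$-coinvariants of $E^{\otimes N}\otimes S$, so it is a quotient of the space of $\mf h[t]$-coinvariants. It is therefore a quotient of a sum of rings $S/\mf c$, indexed by the colourings of the variables with $d$ colours, each used $m$ times. Here $\mf c$ is generated by the $c$ equations saying that the first $m$ power sums in each colour equal those in the first colour. The zero set of $\mf c$ lies in $\mc A$. At a zero whose coordinates take $m$ distinct values, the Jacobian has rank $c$, again by the Vandermonde determinant. So at a minimal prime of $\mf a$, the ring $S/\mf c$ localizes to zero or to the residue field. This proves the second assertion.
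\end{proof}

\begin{Prop}\label{pr:resolution}
The modules $P_i=\Hom_S(C'_{c-i},S)$, with degrees raised by $(\delta+c)/2$, form a graded projective resolution of the $A$-module $S/\mf a$.
\end{Prop}

\begin{proof}
We use the acyclicity lemma of Peskine and Szpiro \cite{PS}: a complex $0\to F_c\to\cdots\to F_0\to 0$ of finitely generated free $S$-modules that is exact at all primes of height less than $c$ has no homology in positive degrees. By Lemmas~\ref{lem:length} and~\ref{lem:support}, $C'_\bullet$ has length $c$ and is exact off $\mc A$. The same then holds for its dual $P_\bullet$. Thus $C'_\bullet$ resolves $H=H_0(C_\bullet)$, and $P_\bullet$ resolves $\Ext^c_S(H,S)$.

Since $P_0=S$ and the complex is minimal, $\Ext^c_S(H,S)=S/\mf b$ for a proper $\Sy_N$-stable ideal $\mf b$. Both $H$ and $S/\mf b$ have projective dimension at most $c$ and are supported on $\mc A$. By the Auslander--Buchsbaum formula, their associated primes are minimal primes of $\mf a$. So $\mf b$ lies in one of these primes, and by symmetry in all of them. Hence $\mf b\subseteq\mf a$.

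By Lemma~\ref{lem:support}, the submodule $\mf aH$ vanishes at every associated prime of $H$, and so it is zero. Therefore $\mf a$ annihilates $\Ext_S^c(H,S)$, which gives $\mf a\subseteq\mf b$.
\end{proof}

\begin{Rem}
An equivariant free resolution of $S/\mf a$, and with it the graded Betti numbers of this ring, was first obtained by Bowman, Norton and Simental \cite{BNS} using rational Cherednik algebras. The argument above identifies the resolution with a Chevalley--Eilenberg complex, which is the form needed here.
\end{Rem}

\begin{Thm}\label{th:current}
For every operator $T$ on an $md$-dimensional space over $\Fq$,
$$H^k_c(X(T))\cong\bigoplus_{m^2(d-1)+2j-i=k}H_i(\mf{sl}_d[t],\mf{sl}_d;\mc F_T)_j .$$
Frobenius acts on the summand indexed by $(i,j)$ as $q^{(d-1)\binom m2+j}\varphi$.
\end{Thm}

\begin{proof}
Up to the shift in degrees, the complex $\Hom_A(P_\bullet,R_T)$ is $(C'_{c-\bullet}\otimes_SR_T)^{\Sy_N}$. Replacing $C'$ by $C$ does not change its homology and gives the Chevalley--Eilenberg complex of $\mc F_T$. By Proposition~\ref{pr:resolution},
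$$H_i(\mf s[t],\mf s;\mc F_T)_j\cong\Ext_A^{c-i}(S/\mf a,R_T)_{j-(\delta+c)/2},$$
compatibly with $\varphi$. By Theorem~\ref{th:ext}, the right side contributes in degree $(c-i)+(2j-\delta-c)+2\delta=\delta+2j-i$. The exponent of $q$ is $j+(\delta-c)/2=j+(d-1)\binom m2$.
\end{proof}

\section{Cyclic Operators}
\label{sec:cyclic}

Suppose that $T$ is cyclic, and let the partition $\eta$ of $N$ list the multiplicities of its eigenvalues in $\Fbar$. Each $\mc B_{\lambda^a}$ is a point. Thus $R_T$ is the permutation module on words of content $\eta$, concentrated in degree $0$.

\begin{Thm}\label{th:cyclic}
If $T$ is cyclic, then
$$H_c^*(X(T))\cong\bigoplus_{\lambda\in\Lambda}\Hom_{\Sy_N}(\chi^\lambda,R_T).$$
The summand indexed by $\lambda$ has dimension equal to the Kostka number $K_{\lambda\eta}$. It lies in cohomological degree $m^2(d-1)+2e(\lambda)-\iota(\lambda)$, and Frobenius acts on it as $q^{(d-1)\binom m2+e(\lambda)}\varphi$.
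\end{Thm}

\begin{proof}
The $x_i$ act as zero on $R_T$, so the differential of $(C'_\bullet\otimes_SR_T)^{\Sy_N}$ vanishes. Apply \eqref{eq:minimal} and Theorem~\ref{th:current}. The dimensions are given by Young's rule.
\end{proof}

\begin{Cor}
Let $d=2$ and let $T$ be diagonal with distinct entries. For $0\leq j\leq m$, the group $H_c^{m^2+(m-j)^2}(X(T))$ has dimension $\binom{2m}{j}-\binom{2m}{j-1}$, and Frobenius acts on it by $q^{\binom m2+\binom{m-j+1}{2}}$. All other groups vanish.
\end{Cor}

\begin{proof}
Here $\Lambda$ consists of the partitions $(2m-j,j)$, for which $\iota=m-j$ and $e=\binom{m-j+1}2$.
\end{proof}

Prasad and Ram \cite{PR} derived the Touchard--Riordan formula for chord diagrams by counting the points of this variety. The corollary shows that, once equal powers of $q$ are collected, each term of that formula comes from a single cohomology group.

\begin{Rem}\label{rem:cancel}
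For $d=3$ there can be cancellation. Take $m=6$ and $T$ diagonal with distinct entries. The partitions $(12,6,0)$ and $(13,3,2)$ lie in $\Lambda$ and both have $e=16$, while $\iota=8$ and $\iota=7$ respectively. So the eigenvalue $q^{46}$ occurs in both $H_c^{96}$ and $H_c^{97}$. Thus the Betti numbers are not given by the coefficients of the polynomial $\sigma(m,d;T)$.
\end{Rem}

We end with the cyclic nilpotent case. The count $q^{m^2(d-1)}$ found in \cite{AR} suggests that $X(T)$ is an affine space. This is true of its cohomology but false of the variety.

\begin{Cor}
If $T$ is cyclic and nilpotent, then $X(T)$ has the $\Ql$-cohomology of $\Aff^{m^2(d-1)}$. If $m,d\geq2$, it is not isomorphic to an affine space, even over $\Fbar$.
\end{Cor}

\begin{proof}
For $\eta=(N)$, only $\lambda=(N)$ contributes in Theorem~\ref{th:cyclic}. This gives the first assertion.

An affine space has constant units and trivial Picard group, and the Picard group of the Grassmannian is freely generated by the Pl\"ucker class. So if $X(T)$ were an affine space, its complement would be the zero set of a linear form in the Pl\"ucker coordinates. Let $T$ be multiplication by $z$ on $\Fbar[z]/(z^{N})$, and fix $v_i=z^{(i-1)d}$ for $i\ne2$. The vectors $v_2=\sum b_hz^h$ for which $v_1,\ldots,v_m$ fail to span a splitting subspace would then form a linear subspace. These are the vectors for which the Toeplitz matrix $(b_{d+i-j})_{0\leq i,j<d}$ is singular. It is singular for $v_2=z$ and for $v_2=z^{d+1}$, but it is a permutation matrix for their sum. This is a contradiction.
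\end{proof}

\end{document}
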